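\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nB}{\mathsf{B}}
\newcommand{\nC}{\mathsf{C}}
\newcommand{\nE}{\mathsf{E}}
\newcommand{\nP}{\mathsf{P}}
\newcommand{\Nid}{N_{\mathrm{id}}}
\DeclareMathOperator{\diag}{diag}

\title{Operating Points of Transistor Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum number of DC operating points of a circuit made of $p\ge2$ bipolar transistors, $q$ diodes, positive resistors and independent sources. For ideal junctions, we determine this maximum up to a constant factor: it lies between $2^{2p+q-4}$ and $2^{2p+q}$. The same lower bound holds in the exponential Ebers--Moll model with all devices prescribed in advance, provided two of the transistors have common-emitter gain above one. Half of these operating points are asymptotically stable. When the junction parameters may vary from device to device, $p$ transistors give $5^{p-2}$ operating points. We also prove that an upper bound $C^p$ in the exponential model is equivalent to a single exponential bound for fewnomial systems.
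\end{abstract}

\section{Introduction}\label{sec:intro}

Counting DC operating points is a basic problem in the theory of nonlinear circuits \cite{LT,NNOC,Tr}. In applications, the stable operating points are the states that a circuit can store, and unintended ones are states in which it can get stuck. In mathematical terms, one counts the real solutions of a system of exponential equations whose linear part is constrained by Kirchhoff's laws and by the positivity of resistances. These constraints are strong. With at most one transistor, a circuit cannot have two isolated operating points, however many diodes it contains \cite{NW}.

Here we consider circuits with $p$ transistors and $q$ diodes, and hence with
\[
d=2p+q
\]
junctions. For the Ebers--Moll model \cite{EM}, Lagarias and Trajkovi\'c \cite{LT} proved the upper bound $(d+1)^d2^{d(d-1)/2}$. The classical lower bound is $2^p-1$ (see \cite{LT,Tr}), and two transistors were long believed to allow only three operating points. Nakaya, Nishi, Oishi and Claus \cite{NNOC} gave a verified proof that a certain two-transistor circuit has five. Disjoint copies of that circuit give $5^{\lfloor p/2\rfloor}$ operating points. As far as we know, $\sqrt5\approx2.24$ per transistor is the largest growth rate established so far. For ideal junctions, the equations form a linear complementarity problem. Jitsumatsu and Nishi \cite{JN} gave conditions under which such a problem has exactly $2^l$ solutions. What has to be decided is how many solutions occur when the matrix comes from a network of positive resistors.

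We prove the following results for all $p\ge2$ and $q\ge0$.
\begin{enumerate}[(I)]
\item For ideal junctions, the maximum number of isolated operating points has order exactly $4^p2^q$ (Theorem~\ref{thm:ideal}).
\item Any prescribed Ebers--Moll devices, under a mild condition on the gains of two transistors, can be connected so that there are at least $2^{d-4}$ nondegenerate operating points, half of them stable (Theorem~\ref{thm:given}).
\item If the junction parameters may be chosen separately for each device, the number rises to $5^{p-2+\lfloor q/2\rfloor}$ (Theorem~\ref{thm:five}).
\item The Ebers--Moll model admits an upper bound $C^p$ if and only if fewnomial systems admit a single exponential bound (Theorem~\ref{thm:few}).
\end{enumerate}
Result (I) settles the order of the maximum for ideal junctions. For exponential junctions we do \emph{not} determine the order. There, (III) squares the known growth rate and shows that the bound for ideal junctions fails. Result (IV) identifies the remaining upper-bound question with a problem of real algebraic geometry \cite{Kh,BS}.

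Our circuits compose many folding maps. This is a familiar source of exponential complexity. It underlies the Klee--Minty cube \cite{KM}, Murty's complementarity problems \cite{Mu}, and depth separation for neural networks \cite{Te}. Parametric piecewise linear electrical flows can also have exponentially many breakpoints \cite{KW}, although they have a single solution for each value of the parameter. Two further steps are needed here. We obtain four folds from each ideal transistor and five from each exponential one. We then close the whole chain by one two-transistor amplifier, which cancels the loading by the chain exactly, so that every fold yields an operating point. Uniqueness for the open chain rests on the $P$-matrix method of Sandberg and Willson \cite{SW}. Stability rests on the diagonal scaling theorem of Fisher and Fuller \cite{FF}. We include proofs of the versions that we use.

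Section~\ref{sec:pre} describes the circuit equations. Section~\ref{sec:crit} gives criteria for uniqueness and stability. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:sum} is a summary.

\section{Transistor circuits}\label{sec:pre}

We recall the nodal form of the circuit equations; see \cite{LT,SW,Tr} for background. A \emph{circuit} has nodes $1,\dots,n$ with potentials $u\in\R^n$, and a ground with potential $0$. Its resistors are recorded in the symmetric \emph{conductance matrix} $\Gamma$. For $i\neq k$, the number $-\Gamma_{ik}\ge0$ is the conductance between nodes $i$ and $k$. The row sum $(\Gamma\one)_i\ge0$ is the conductance from node $i$ to ground, where $\one$ is the all-ones vector. Every node is joined to ground by a path of resistors, so $\Gamma$ is positive definite. Independent sources inject currents $s\in\R^n$ into the nodes.

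A \emph{junction} runs from an anode to a cathode. Let $E$ be the $n\times d$ incidence matrix of the junctions, with $+1$ at the anode and $-1$ at the cathode. There are two kinds of \emph{devices}. A \emph{diode} is one junction. An npn \emph{transistor} is a pair of junctions $e,c$, running from its base to its emitter and to its collector, respectively. Let $T$ be the block diagonal $d\times d$ matrix with a block $[1]$ for each diode, and a block
\[
\begin{bmatrix}1&-\alpha_r\\-\alpha_f&1\end{bmatrix},\qquad 0<\alpha_f,\alpha_r<1,
\]
for each transistor. We call $\alpha_f$ the \emph{forward gain}. The circuit equations are
\begin{equation}\label{eq:circuit}
\Gamma u+ETj=s,\qquad v=E^{\top}u,
\end{equation}
together with one relation between $v_k$ and $j_k$ for every junction. An \emph{exponential} junction has parameters $m_k,w_k>0$ and obeys
\begin{equation}\label{eq:exp}
j_k=f_k(v_k):=m_k\bigl(e^{v_k/w_k}-1\bigr).
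\end{equation}
An \emph{ideal} junction obeys
\begin{equation}\label{eq:ideal}
v_k\le0,\qquad j_k\ge0,\qquad v_kj_k=0.
\end{equation}
A solution $(u,j)$ is an \emph{operating point}.

To \emph{rescale} a device means to multiply its parameters $m_k$ by one positive number and its parameters $w_k$ by another. This leaves an ideal device unchanged. It also preserves the physical relations $w_e=w_c$ and $\alpha_fm_e=\alpha_rm_c$, which may therefore be imposed throughout.

Suppose that all junctions are exponential. The Jacobian matrix of \eqref{eq:circuit} is then
\begin{equation}\label{eq:jac}
J=\Gamma+ETDE^{\top},\qquad D=\diag\bigl(f_k'(v_k)\bigr).
\end{equation}
An operating point is \emph{nondegenerate} if $\det J\neq0$. Placing a capacitor $c_i>0$ between each node $i$ and ground gives the dynamics
\[
\diag(c)\,\dot u=s-\Gamma u-ETf(E^{\top}u).
\]
An operating point is \emph{stable} if all eigenvalues of $\diag(c)^{-1}J$ have positive real parts. Such a point is locally asymptotically stable.

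\section{Criteria for uniqueness and stability}\label{sec:crit}

A real square matrix is a \emph{$P$-matrix} if all its principal minors are positive. It is convenient to regard an ideal junction as the member $\delta=0$ of the family of exponential junctions with parameters $(\delta m_k,\delta w_k)$.

\begin{lemma}[cf.\ \cite{SW}]\label{lm:P}
Let junction $k$ have parameters $(\delta_km_k,\delta_kw_k)$, where $\delta_k\ge0$. For every $P$-matrix $M$ and every $a\in\R^d$, the equation $v+Mj=a$ has exactly one solution satisfying the junction relations. The solution is a continuous function of $(M,a,\delta_1,\dots,\delta_d)$.
\end{lemma}

\begin{proof}
Each junction relation is parametrized by $z=v+j\in\R$, as $v=V_\delta(z)$ and $j=z-V_\delta(z)$. The function $V_\delta$ is nondecreasing and $1$-Lipschitz. We have $V_0(z)=\min(z,0)$ and $V_\delta(z)=\delta V_1(z/\delta)$ for $\delta>0$. Since $V_1(z)-V_0(z)=O(\log(2+|z|))$, the function $V_\delta(z)$ is jointly continuous on $[0,\infty)\times\R$.

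Apply these functions coordinatewise, and put $\Phi(z)=V(z)+M(z-V(z))$. For any $z,z'\in\R^d$, there is a diagonal matrix $\Theta$ with entries in $[0,1]$ such that
\[
\Phi(z)-\Phi(z')=\bigl(\Theta+M(\Id-\Theta)\bigr)(z-z').
\]
The determinant of this matrix is a convex combination of principal minors of $M$, the empty minor being $1$. So it is positive. By compactness, $|\Phi(z)-\Phi(z')|\ge c|z-z'|$, where $c>0$ is locally uniform in $M$ and independent of the $\delta_k$. Thus $\Phi$ is injective and has closed image. By invariance of domain, it is onto. Finally, let $z$ and $\tilde z$ be the solutions for two nearby sets of data. Then $|\tilde z-z|\le c^{-1}|\tilde a-\tilde\Phi(z)|$, which gives continuity.
\end{proof}

For a set $I$ of nodes, let $\Gamma_I$ be the principal submatrix of $\Gamma$ on $I$, and let $E_I$ consist of the rows of $E$ in $I$. Define
\[
M_I=E_I^{\top}\Gamma_I^{-1}E_IT.
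\]
When $I$ contains all nodes, we write $M$ for $M_I$. Eliminating $u$ from \eqref{eq:circuit} gives
\begin{equation}\label{eq:reduced}
v+Mj=E^{\top}\Gamma^{-1}s.
\end{equation}

\begin{definition}\label{def:adm}
A circuit is \emph{admissible} if the columns of $E$ are linearly independent and the following holds. For every set $I$ of nodes, and every set $S$ of junctions whose columns in $E_I$ are linearly independent, the principal minor $\det M_I[S]$ is positive.
\end{definition}

This property involves only $\Gamma$, $E$ and $T$.

\begin{lemma}\label{lm:adm}
In an admissible circuit, $M$ is a $P$-matrix, so there is exactly one operating point for each $s$. If all junctions are exponential, then $J$ is also a $P$-matrix.
\end{lemma}

\begin{proof}
The first claim follows from Definition~\ref{def:adm}, equation \eqref{eq:reduced} and Lemma~\ref{lm:P}. The principal minor of $J$ on $I$ equals
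\[
\det\Gamma_I\cdot\det(\Id+M_ID)=\det\Gamma_I\sum_S\det M_I[S]\prod_{k\in S}D_{kk}.
\]
If the columns of $E_I$ indexed by $S$ are dependent, then so are the rows of $M_I$ indexed by $S$, and that term vanishes. All other terms, including the one with $S=\emptyset$, are positive.
\end{proof}

\begin{lemma}\label{lm:single}
A circuit with a diagonal conductance matrix and at most one device is admissible, provided the terminals of the device are distinct. One terminal may be the ground.
\end{lemma}

\begin{proof}
Put $R_i=1/\Gamma_{ii}$ for $i\in I$, and put $R_i=0$ for the other nodes and for the ground. For a diode, $M_I$ is the sum of $R_i$ over its two terminals. For a transistor with terminals $\nB,\nE,\nC$,
\begin{equation}\label{eq:M}
M_I=\begin{bmatrix}
(1-\alpha_f)R_\nB+R_\nE&(1-\alpha_r)R_\nB-\alpha_rR_\nE\\
(1-\alpha_f)R_\nB-\alpha_fR_\nC&(1-\alpha_r)R_\nB+R_\nC
\end{bmatrix}.
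\end{equation}
In both cases, a diagonal entry is positive whenever the corresponding column of $E_I$ is nonzero. The determinant of \eqref{eq:M} is $(1-\alpha_f\alpha_r)(R_\nB R_\nE+R_\nB R_\nC+R_\nE R_\nC)$. If the two columns of $E_I$ are independent, then $I$ contains at least two terminals, and this determinant is positive.
\end{proof}

\begin{lemma}\label{lm:weak}
Take two admissible circuits with conductance matrices $\Gamma_1,\Gamma_2$ on disjoint sets of nodes. Let $\Gamma(\epsilon)$ be conductance matrices on the union of the nodes. Suppose that, for some numbers $\rho(\epsilon)>0$,
\[
\begin{bmatrix}\Id&0\\0&\rho(\epsilon)\Id\end{bmatrix}\Gamma(\epsilon)\longrightarrow
\begin{bmatrix}\Gamma_1&0\\ *&\Gamma_2\end{bmatrix}\qquad(\epsilon\to0).
\]
Then the circuit with all the devices and with conductance matrix $\Gamma(\epsilon)$ is admissible for small $\epsilon>0$. In particular, a disjoint union of admissible circuits is admissible.
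\end{lemma}

\begin{proof}
Let $G=\diag(\Id,\rho\,\Id)$ act on the nodes, and let $G'$ be the analogous matrix on the junctions. Then $G_IE_I=E_IG'$ and $G'T=TG'$. Hence
\[
M_I=\bigl(E_I^{\top}(G_I\Gamma_I(\epsilon))^{-1}E_IT\bigr)G'.
\]
The factor $G'$ does not affect the signs of principal minors. The other factor converges to a block triangular matrix, whose diagonal blocks are the matrices $M_I$ of the two given circuits. So each of the finitely many minors required by Definition~\ref{def:adm} has a positive limit in that factor.
\end{proof}

\begin{lemma}[Fisher--Fuller \cite{FF}]\label{lm:FF}
Let $J\in\R^{n\times n}$ have positive leading principal minors. For all sufficiently small $\eta>0$, the eigenvalues of $\diag(1,\eta,\dots,\eta^{n-1})J$ are real and positive.
\end{lemma}

\begin{proof}
Let $\Delta_0=1,\Delta_1,\dots,\Delta_n$ be the leading principal minors. The characteristic polynomial of the scaled matrix is
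\[
\sum_{l=0}^n(-1)^l\eta^{l(l-1)/2}\bigl(\Delta_l+O(\eta)\bigr)\lambda^{n-l}.
\]
At $\lambda=\eta^{k-1/2}$, the exponent of $\eta$ in the $l$-th term is $(l-k)^2/2$ plus a quantity independent of $l$. So the polynomial has sign $(-1)^k$ there, for $k=0,\dots,n$. It therefore has $n$ positive roots.
\end{proof}

\section{The counting problem and main results}\label{sec:main}

\subsection{Preliminary}

\begin{definition}
Consider all circuits with $p$ transistors and $q$ diodes. Let $\Nid(p,q)$ be the maximum number of isolated operating points when all junctions are ideal. Let $N(p,q)$ be the maximum number of nondegenerate operating points when all junctions are exponential.
\end{definition}

Two transistors form an \emph{amplifying pair} if their forward gains satisfy
\begin{equation}\label{eq:pair}
\alpha_f+\alpha_f'>1.
\end{equation}
In terms of the common-emitter gains $\beta=\alpha_f/(1-\alpha_f)$ and $\beta'=\alpha_f'/(1-\alpha_f')$, this says that $\beta\beta'>1$. Ordinary transistors have $\beta$ of order $100$.

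We also need the fewnomial number $\Xi(\ell)$. It is the maximum number of nondegenerate solutions $z\in\R^h$ of a system
\begin{equation}\label{eq:few}
\sum_{k=1}^{\ell}c_{ik}\,e^{a_k\cdot z}=0,\qquad i=1,\dots,h,
\end{equation}
taken over all $h$, all $c_{ik}\in\R$ and all $a_k\in\R^h$. In the variables $e^{z_i}$, these are the positive solutions of a system with $\ell$ monomials. It is known that $\Xi(\ell)\le2^{O(\ell^2)}$ \cite{Kh,BS}. The known lower bounds are single exponential; see \cite{Bi} for a recent one.

\subsection{Main results}

\begin{theorem}[Ideal junctions]\label{thm:ideal}
For any integers $p\ge2$ and $q\ge0$,
\[
2^{2p+q-4}\le\Nid(p,q)\le2^{2p+q}.
\]
\end{theorem}

\begin{theorem}[Prescribed devices]\label{thm:given}
Fix any $p\ge2$ transistors and $q\ge0$ diodes with exponential junctions, such that two of the transistors form an amplifying pair. There is a circuit with exactly these devices that has at least $N=2^{2p+q-4}$ nondegenerate operating points. Moreover, for one choice of the capacitors, at least $N/2$ of these points are stable.
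\end{theorem}

\begin{remark}
The transistors in Theorem~\ref{thm:given} may all be identical, and so may the diodes. For $p=2$ we obtain $2^q$ operating points. Thus diodes, which cannot create multiple operating points by themselves, create exponentially many as soon as two transistors are present.
\end{remark}

\begin{theorem}[Rescaled devices]\label{thm:five}
If each device may be rescaled, then Theorem~\ref{thm:given} holds with $N=5^{p-2+\lfloor q/2\rfloor}$. In particular,
\[
N(p,q)\ge5^{p-2+\lfloor q/2\rfloor},
\]
and the ratio $N(p,0)/\Nid(p,0)$ grows at least exponentially with $p$.
\end{theorem}

\begin{theorem}\label{thm:few}
For any integers $\ell\ge1$ and $p,q\ge0$,
\[
\Xi(\ell)\le N(3\ell,0),\qquad N(p,q)\le\Xi(4p+2q+1).
\]
Hence $N(p,0)\le2^{O(p)}$ if and only if $\Xi(\ell)\le2^{O(\ell)}$.
\end{theorem}

\begin{example}
Take ten transistors and no diodes. The classical bound is $2^{10}-1=1023$, and five copies of the circuit of \cite{NNOC} have $3125$ operating points. Theorem~\ref{thm:given} gives $65536$ with identical transistors, of which at least $32768$ are stable. Theorem~\ref{thm:five} gives $390625$.
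\end{example}

\begin{remark}
In our circuits, every node that carries a source has a resistor to ground. So each current source can be replaced by a voltage source in series with that resistor. No transformers, negative resistors or additional controlled sources are used. The element values range over many orders of magnitude, and we make no attempt to optimize them.
\end{remark}

\section{Proofs of main results}\label{sec:proofs}

The proofs use circuits that have a unique operating point depending on a parameter.

\begin{definition}
A \emph{driven circuit} is an admissible circuit in which $\Gamma\one>0$ entrywise, no device has a grounded terminal, and the sources have the form $s+Xt$ with a parameter $t\in\R^r$. An \emph{output} is an affine function $\varphi(v,t)$. Its \emph{response} is the continuous function $\psi(t)=\varphi(v(t),t)$, where $v(t)$ belongs to the unique operating point.
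\end{definition}

We note three facts. The absence of grounded terminals means that $E^{\top}\one=0$. Since $M$ is invertible, \eqref{eq:reduced} shows that every $j_k$ is an output. Since $E^{\top}\Gamma^{-1}$ is onto, the right-hand side of \eqref{eq:reduced} can be made equal to any affine function $a(t)$ by a choice of $s$ and $X$.

Unless stated otherwise, $r=1$. We say that $\psi$ \emph{has $N$ sign changes} if there are points $t_0<\dots<t_N$ with $\psi(t_{i-1})\psi(t_i)<0$ for all $i$. Further sign changes are allowed.

The plan is as follows. \underline{First}, we find responses with two, four and five sign changes in circuits with one or two devices (Lemma~\ref{lm:cells}). \underline{Second}, we connect driven circuits so that their numbers of sign changes multiply (Lemma~\ref{lm:compose}). \underline{Finally}, we use an amplifying pair to turn the zeros of a response into operating points (Lemmas~\ref{lm:amp} and~\ref{lm:count}).

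\subsection{Responses with many sign changes}

\begin{lemma}\label{lm:cells}
Each of the following, with arbitrary parameters, is the set of devices of a driven circuit that has a response with the stated number of sign changes:
\begin{enumerate}[\rm(a)]
\item one diode, ideal or exponential: two sign changes;
\item one ideal transistor: four sign changes;
\item one exponential transistor, or two exponential diodes: five sign changes.
\end{enumerate}
\end{lemma}

\begin{proof}
Give every terminal its own node, with a resistor to ground. The circuit is admissible by Lemmas~\ref{lm:single} and~\ref{lm:weak}.

(a) Arrange that \eqref{eq:reduced} reads $v+Mj=t$. Then $v=\min(t,0)+o(|t|)$ as $|t|\to\infty$. So $2v-t\to-\infty$ at both ends. After adding a large constant, this output has two sign changes.

(b) By \eqref{eq:M}, we can choose the resistances so that $M_{12}\neq0$. Take
\[
a(t)=\bigl(tM_{12},\;t-1+tM_{22}\bigr)^{\top}.
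\]
If $v_e=j_e=0$, then $v+Mj=a(t)$ is equivalent to $j_c=t$ and $v_c=t-1$. These values satisfy \eqref{eq:ideal} exactly when $t\in\{0,1\}$. By uniqueness of the solution, the nonnegative response $j_e-v_e$ vanishes at $t=0$ and $t=1$, and nowhere else. For small $\eta>0$, the output $j_e-v_e-\eta$ has signs $+,-,+,-,+$ at $t=-1,0,\frac12,1,2$.

(c) For two diodes, $M$ is diagonal. For a transistor, \eqref{eq:M} is diagonal if we choose
\[
R_\nB=1,\qquad R_\nE=\frac{1-\alpha_r}{\alpha_r},\qquad R_\nC=\frac{1-\alpha_f}{\alpha_f}.
\]
For $k=1,2$, put
\[
\xi_k=\frac{M_{kk}(j_k+m_k)}{w_k}=\frac{M_{kk}m_k}{w_k}\,e^{v_k/w_k}.
\]
Both $\xi_k$ and $\log\xi_k$ are outputs, and \eqref{eq:reduced} becomes
\begin{equation}\label{eq:omega}
\xi_k+\log\xi_k=a_k(t)/w_k+\text{constant}.
\end{equation}
The right-hand sides are arbitrary affine functions of $t$. Let $\omega\colon\R\to(0,\infty)$ be the inverse function of $\xi\mapsto\xi+\log\xi$. For constants $L,A>0$, we can arrange that
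\[
\xi_1=\omega(t),\qquad \xi_2=\omega(-t/L-A).
\]
We have $\omega(x)=e^{x-\omega(x)}$, and $\omega(x)\to0$ as $x\to-\infty$. So $e^A\xi_2\to e^{-t/L}$ as $A\to\infty$. It is therefore enough to find $L$ and $\eta$ for which $H(t)+\eta t$ has five sign changes, where
\[
H(t)=2-\log\frac{\omega(t)}{L}-10e^{-t/L}.
\]
For fixed $\tau>0$, we have $\omega(L\tau)/L\to\tau$ as $L\to\infty$. Hence
\[
H(L\tau)\longrightarrow2-\log\tau-10e^{-\tau}.
\]
At $\tau=e^{-9},1,3,8$, this limit is approximately $1.00,\,-1.68,\,0.40,\,-0.08$. Fix $L$ so large that $H$ has signs $+,-,+,-$ at the four corresponding points. As $t\to-\infty$, we have $\log\omega(t)=t+o(1)$, so $H(t)\to-\infty$. Thus $H$ is negative at some point to the left of these four. All five signs persist in $H(t)+\eta t$ for small $\eta>0$. As $t\to+\infty$, we have $H(t)=O(\log t)$, so $H(t)+\eta t\to+\infty$. This gives the sign pattern $-,+,-,+,-,+$.
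\end{proof}

\begin{lemma}\label{lm:compose}
Let $\cN_1$ and $\cN_2$ be driven circuits having responses with $N_1$ and $N_2$ sign changes. Then some driven circuit has a response with $N_1N_2$ sign changes, and its devices are those of $\cN_1$ together with those of $\cN_2$, the latter rescaled.
\end{lemma}

\begin{proof}
Let $\cN_i$ have matrices $\Gamma_i,E_i,T_i$, sources $s_i+tx_i$, output $\varphi_i$ and response $\psi_i$. Let $\psi_1$ alternate in sign at $t_0<\dots<t_{N_1}$, and let $\psi_2$ alternate in sign at $\tau_0<\dots<\tau_{N_2}$. Multiply $\varphi_1$ by a constant so that $|\psi_1(t_i)|>\max_l|\tau_l|$ for all $i$. On each interval $(t_{i-1},t_i)$, the function $\psi_1$ reaches every level $\tau_l$, and it first reaches them in increasing or in decreasing order. So $\psi_2\circ\psi_1$ has $N_2$ sign changes on each interval, and $N_1N_2$ in total. It suffices to approximate $\psi_2\circ\psi_1$ pointwise by responses.

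Write $\varphi_1=y\cdot u_1+\mu t+\nu$, where $u_1\in\R^{n_1}$ is the vector of potentials of $\cN_1$. Put $g=\Gamma_2\one>0$ and
\[
W=\frac{1}{2n_1}\,g\one^{\top}+\lambda\,x_2y^{\top}.
\]
Fix $\lambda>0$ so small that $W>0$ and $W\one<g$ entrywise. For $\epsilon>0$, define
\[
\Gamma(\epsilon)=\begin{bmatrix}\Gamma_1+\epsilon\diag(W^{\top}\one)&-\epsilon W^{\top}\\-\epsilon W&\epsilon\Gamma_2\end{bmatrix}.
\]
This matrix is symmetric, and its off-diagonal entries are nonpositive. Its row sums are $\Gamma_1\one>0$ and $\epsilon(g-W\one)>0$. So it is a conductance matrix. Keep the sources of $\cN_1$, and give the nodes of $\cN_2$ the sources $\epsilon\lambda\bigl(s_2+(\mu t+\nu)x_2\bigr)$. Rescale the devices of $\cN_2$ by $(m_k,w_k)\mapsto(\epsilon\lambda m_k,\lambda w_k)$. By Lemma~\ref{lm:weak} with $\rho=1/\epsilon$, we obtain a driven circuit for small $\epsilon$.

In the second block of variables, substitute
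\[
u_2=\lambda\tilde u+\frac{\one\cdot u_1}{2n_1}\,\one,\qquad j_2=\epsilon\lambda\,\tilde\jmath .
\]
Since $E_2^{\top}\one=0$, we have $v_2=\lambda\tilde v$, where $\tilde v=E_2^{\top}\tilde u$. So $(\tilde v,\tilde\jmath)$ satisfies the original junction relations of $\cN_2$. The equations \eqref{eq:circuit} become
\begin{equation}\label{eq:cascade}
\begin{cases}
\Gamma_1u_1+E_1T_1j_1=s_1+tx_1+\epsilon\Lambda(u_1,\tilde u),\\
\Gamma_2\tilde u+E_2T_2\tilde\jmath=s_2+(y\cdot u_1+\mu t+\nu)\,x_2,
\end{cases}
\end{equation}
where $\Lambda$ is a linear map independent of $\epsilon$.

For small $\epsilon\ge0$, we can eliminate $u_1$ and $\tilde u$ from \eqref{eq:cascade}. This leaves an equation for $(v_1,\tilde v)$ and $(j_1,\tilde\jmath)$ of the form treated in Lemma~\ref{lm:P}, with coefficients continuous in $\epsilon$. At $\epsilon=0$, its matrix is block triangular, and the diagonal blocks are the matrices $M$ of $\cN_1$ and $\cN_2$. So it is a $P$-matrix for all small $\epsilon\ge0$. By Lemma~\ref{lm:P}, the solution converges as $\epsilon\to0$ to the solution at $\epsilon=0$. There, $\cN_1$ is driven by $t$, and $\cN_2$ is driven by $\psi_1(t)$. Hence the response of the output
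\[
\varphi_2\bigl(v_2/\lambda,\;\varphi_1(v_1,t)\bigr)
\]
converges pointwise to $\psi_2\circ\psi_1$.
\end{proof}

\subsection{From responses to operating points}

Suppose that $r$ nodes of a circuit, none of them a terminal of a device, are marked as \emph{ports}. Suppose also that the circuit obtained by grounding the ports is admissible. Fix the port potentials $U\in\R^r$. In the equations at the other nodes, this only changes the sources. So these equations have a unique solution, by Lemma~\ref{lm:adm}. Let $F(U)\in\R^r$ consist of the entries of $\Gamma u+ETj-s$ at the ports, evaluated at that solution. We call $F$ the \emph{port current}. The operating points of the full circuit correspond bijectively to the zeros of $F$.

Assume in addition that all junctions are exponential. Let $J_0$ be the principal submatrix of $J$ on the nodes other than the ports. It is a $P$-matrix by Lemma~\ref{lm:adm}. By the implicit function theorem, $F$ is smooth, and its derivative is the Schur complement of $J_0$ in $J$. Hence
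\begin{equation}\label{eq:schur}
\det J=\det J_0\cdot\det F'(U).
\end{equation}

\begin{lemma}\label{lm:amp}
Let $\cN$ be a driven circuit with parameter $t\in\R^r$, let $\psi=(\psi_1,\dots,\psi_r)$ be $r$ of its responses, and let $K\subset\R^r$ be compact. Take any $r$ amplifying pairs of ideal transistors. There are numbers $\kappa,U_0>0$, and a circuit with $r$ ports whose devices are these pairs and the devices of $\cN$, such that:
\begin{enumerate}[\rm(i)]
\item grounding the ports gives an admissible circuit;
\item $F(U_0\one+t/\kappa)=\kappa\,\psi(t)$ for all $t\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a multiple of $\Gamma\one$ to a column of $X$ changes $u(t)$ by a multiple of $\one$, and leaves $v(t)$ unchanged. So we may assume that the columns $x_1,\dots,x_r$ of $X$ are nonnegative. Next, adjoin $r$ new nodes, the $k$-th with unit conductance to ground and with source $t_k$. Its potential is $t_k$. The circuit is still a driven circuit with $X\ge0$, and now we can write
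\[
\psi_k(t)=y_k\cdot u(t)+\nu_k,\qquad k=1,\dots,r.
\]

\emph{The amplifiers.} For each $k$ we add five nodes $\nP,\nB,\nC,\nB',\nC'$, of which $\nP$ is the port. We omit the index $k$ from their data. The first transistor of the pair has base $\nB$ and collector $\nC$. The second has base $\nB'$ and collector $\nC'$. Both emitters are grounded. By \eqref{eq:pair}, we can choose $\theta\in(0,1)$ with
\[
\gamma:=\theta\beta\beta'>1.
\]
Insert the following conductances:
\[
\begin{array}{c|c|c|c|c}
\nB\text{--ground}&\nC\text{--}\nP&\nB'\text{--ground}&\nC'\text{--ground}&\nC'\text{--}\nB\\\hline
1&1&\epsilon&\epsilon(1-\theta)&\epsilon\theta
\end{array}
\]
With $\nP$ grounded, this two-transistor circuit is admissible for small $\epsilon>0$, by Lemma~\ref{lm:single} and Lemma~\ref{lm:weak} with $\rho=1/\epsilon$. Fix such an $\epsilon$.

\emph{The connections.} Choose vectors $y^+,y^-\ge0$ and a number $g>0$ such that
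\begin{equation}\label{eq:cancel}
\beta y^+-\gamma y^-=y_k+x_k,\qquad(\gamma-1)\,g=1+\one\cdot x_k.
\end{equation}
Join node $i$ of $\cN$ to $\nP$, $\nB$ and $\nB'$ by the conductances $\kappa X_{ik}$, $\kappa y_i^+$ and $\kappa y_i^-$, respectively. Join $\nP$ to $\nB'$ by $\kappa g$, and join $\nP$ to ground by $\kappa$. After doing this for every $k$, lower the conductance from node $i$ to ground by the total conductance just attached to node $i$. It stays positive for small $\kappa$, and the block of the conductance matrix on the nodes of $\cN$ is still $\Gamma$.

As $\kappa\to0$, the circuit with grounded ports tends to the disjoint union of $\cN$ and the amplifiers. By Lemma~\ref{lm:weak} with $\rho=1$, it is admissible for small $\kappa$. Fix such a $\kappa$. This proves (i), whatever the sources are.

\emph{The solution at the other nodes.} Give the nodes of $\cN$ the constant sources $s-\kappa U_0X\one$. Let $U=U_0\one+t/\kappa$ with $t\in K$. We look for a solution in which, for every amplifier, $u_\nB=u_{\nB'}=0$ and both collector junctions have $j_c=0$.

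Under this assumption, the equations at the nodes of $\cN$ are $\Gamma u+ETj=s+Xt$, and they are solved by $u=u(t)$. The first transistor draws a current $b=(1-\alpha_f)j_e$ from $\nB$, and the current $\beta b$ from $\nC$. Likewise, the second draws $b'$ from $\nB'$, and $\beta'b'$ from $\nC'$. Put $s_\nC=0$. The equations at $\nB',\nC',\nB,\nC$ are then
\begin{equation}\label{eq:amp}
\begin{aligned}
b'&=s_{\nB'}+\kappa\,y^-\!\cdot u+\kappa gU_k,&\qquad \epsilon u_{\nC'}&=s_{\nC'}-\beta'b',\\
b&=s_\nB+\kappa\,y^+\!\cdot u+\theta\epsilon u_{\nC'},&u_\nC&=U_k-\beta b.
\end{aligned}
\end{equation}
The relations \eqref{eq:ideal} hold in the amplifier as soon as $b',u_{\nC'},b,u_\nC\ge0$.

Write $s_{\nB'}=\sigma-\kappa gU_0$. Then $b'$, $u_{\nC'}$ and $b$ do not depend on $U_0$. The vector $u(t)$ is bounded on $K$. So we can choose $\sigma$, then $s_{\nC'}$, and then $s_\nB$ so large that $b'$, $u_{\nC'}$ and $b$ are positive on $K$. Having done so for every amplifier, choose $U_0$ so large that every $u_\nC$ is positive on $K$. We have found a solution, and by (i) it is the only one.

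\emph{The port current.} By \eqref{eq:amp}, for $t\in K$,
\begin{align*}
F_k(U)&=\kappa\,x_k\cdot(U_k\one-u)+\kappa U_k+\kappa gU_k+\beta b-s_\nP\\
&=\kappa\bigl(\one\cdot x_k+1+g-\gamma g\bigr)U_k+\kappa\bigl(\beta y^+-\gamma y^--x_k\bigr)\cdot u+\text{constant}-s_\nP.
\end{align*}
By \eqref{eq:cancel}, the first term vanishes, and the second equals $\kappa\,y_k\cdot u(t)$. A suitable choice of $s_\nP$ now gives (ii).
\end{proof}

\begin{lemma}\label{lm:count}
Suppose that a driven circuit has a response with $N$ sign changes. Add an amplifying pair of ideal transistors to its devices. Replace every ideal junction by an exponential one with parameters $(\delta m_k,\delta w_k)$, where $m_k,w_k>0$ are given. For all small $\delta>0$, some circuit with the resulting devices has at least $N$ nondegenerate operating points. For one choice of the capacitors, at least $N/2$ of these points are stable.
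\end{lemma}

\begin{proof}
Let the response $\psi$ alternate in sign at $t_0<\dots<t_N$. Replacing $\psi$ by $-\psi$ if necessary, assume that $\psi(t_0)<0$. Apply Lemma~\ref{lm:amp} with $r=1$ and $K=[t_0,t_N]$, and then replace the ideal junctions. Admissibility is not affected. Let $F_\delta$ be the port current, and put $U^{(i)}=U_0+t_i/\kappa$. By Lemma~\ref{lm:P},
\[
F_\delta(U^{(i)})\longrightarrow\kappa\,\psi(t_i)\qquad(\delta\to0).
\]
So for small $\delta$, the value $F_\delta(U^{(i)})$ has sign $(-1)^{i+1}$.

Changing $s_\nP$ adds a constant to $F_\delta$. By Sard's theorem, an arbitrarily small change makes every zero of $F_\delta$ simple. The first zero in $(U^{(i-1)},U^{(i)})$ then has a derivative of sign $(-1)^{i+1}$. By \eqref{eq:schur}, these zeros give $N$ nondegenerate operating points, and $\det J>0$ at those with odd $i$.

Number the nodes so that the port comes last. Since $J_0$ is a $P$-matrix, all leading principal minors of $J$ are positive at these $\lceil N/2\rceil$ points. By Lemma~\ref{lm:FF}, one sufficiently small $\eta$ makes all of them stable for the capacitors $c_i=\eta^{1-i}$.
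\end{proof}

\subsection{Counting the operating points}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
For each junction, choose one of the two conditions ``$v_k=0$, $j_k\ge0$'' and ``$j_k=0$, $v_k\le0$''. For each of the $2^d$ choices, the solutions of \eqref{eq:circuit} form a convex set. These sets cover all operating points. An isolated operating point is the only point of any such set that contains it. This proves the upper bound.

For the lower bound, set an amplifying pair aside. Start with a driven circuit that has one node, no devices, and the response $t$. Attach the other $p-2$ transistors and the $q$ diodes one at a time, using Lemma~\ref{lm:cells}(a),(b) and Lemma~\ref{lm:compose}. We obtain a driven circuit with ideal junctions, and a response with
\begin{equation}\label{eq:number}
N=4^{p-2}\,2^q=2^{2p+q-4}
\end{equation}
sign changes. By Lemma~\ref{lm:amp}, there is a circuit with all $p+q$ devices whose port current $F$ has $N$ sign changes.

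With ideal junctions, the map $\Phi$ in the proof of Lemma~\ref{lm:P} is linear on each orthant. So $F$ is continuous and piecewise affine, with finitely many pieces. After an arbitrarily small change of $s_\nP$, no piece vanishes identically. The circuit then has finitely many operating points, and at least $N$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:given}]
Regard the prescribed devices as ideal, keeping their gains. The construction leading to \eqref{eq:number} works for arbitrary gains. Apply Lemma~\ref{lm:count} with the prescribed values of $m_k$ and $w_k$. It gives a circuit with the required operating points, in which every junction has parameters $(\delta m_k,\delta w_k)$ with the same $\delta$. Now divide $u$, $j$ and $s$ by $\delta$. This preserves \eqref{eq:circuit}, restores the parameters $(m_k,w_k)$, and does not change the Jacobian matrix at any operating point.
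\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Set the amplifying pair aside. Apply Lemma~\ref{lm:cells}(c) to each of the other $p-2$ transistors, and to $\lfloor q/2\rfloor$ pairs of diodes. If $q$ is odd, apply Lemma~\ref{lm:cells}(a) to the last diode. Starting again from the response $t$, Lemma~\ref{lm:compose} gives a driven circuit with rescaled devices, and a response with $5^{p-2+\lfloor q/2\rfloor}$ sign changes. Lemma~\ref{lm:count} gives the operating points, with the amplifying pair rescaled by $\delta$. The last claim follows from the upper bound in Theorem~\ref{thm:ideal}.
\end{proof}

\subsection{Comparison with fewnomial systems}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Take a system \eqref{eq:few} with $\Xi(\ell)$ nondegenerate solutions. The $\ell\times h$ matrix $A$ with rows $a_k$ has rank $h$, since otherwise every solution would be degenerate. Choose an $(\ell-h)\times\ell$ matrix $B$ whose kernel is the image of $A$. Through $x=Az$, the nondegenerate solutions of \eqref{eq:few} correspond to those of the square system
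\begin{equation}\label{eq:lift}
Bx=0,\qquad\sum_{k=1}^{\ell}c_{ik}e^{x_k}=0\quad(i=1,\dots,h).
\end{equation}

Form the disjoint union of $\ell$ one-transistor circuits from Lemma~\ref{lm:cells}(c), with a parameter $t\in\R^\ell$. By \eqref{eq:omega}, we can arrange that the emitter junction of the $k$-th transistor has $\xi=\omega(t_k)$. Put $x_k=\log\omega(t_k)$. The map $t\mapsto x$ is a diffeomorphism of $\R^\ell$, and both $x_k$ and $e^{x_k}$ are responses. So the left-hand sides of \eqref{eq:lift} form a vector $\psi$ of $\ell$ responses, with $\Xi(\ell)$ nondegenerate zeros.

Choose disjoint small closed balls about these zeros, so that $\psi$ has Brouwer degree $\pm1$ on each ball. Let $K$ be their union. Lemma~\ref{lm:amp} with $r=\ell$ gives a circuit with $3\ell$ transistors. Replace its ideal junctions by exponential ones with parameters $(\delta m_k,\delta w_k)$. By Lemma~\ref{lm:P}, the port current $F_\delta(U_0\one+t/\kappa)$ converges to $\kappa\psi(t)$ uniformly on $K$. Fix a small $\delta$, and use Sard's theorem to perturb the port sources so that $0$ is a regular value. The degrees are unchanged, so each ball contains a zero of the port current. By \eqref{eq:schur}, these zeros give nondegenerate operating points. Hence $\Xi(\ell)\le N(3\ell,0)$.

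Conversely, we have $\det J=\det\Gamma\cdot\det(\Id+MD)$ in any circuit with exponential junctions. So its nondegenerate operating points correspond to the nondegenerate solutions $v\in\R^d$ of
\[
v+Mf(v)=E^{\top}\Gamma^{-1}s.
\]
Replace each linear term $v_k$ by $(e^{\eta v_k}-1)/\eta$. As $\eta\to0$, this expression converges to $v_k$ in $C^1$ on compact sets. So for small $\eta$, any finite set of nondegenerate solutions persists. The new system has the form \eqref{eq:few} with at most $2d+1$ exponentials, namely $1$, $e^{v_k/w_k}$ and $e^{\eta v_k}$. Hence $N(p,q)\le\Xi(4p+2q+1)$.
\end{proof}

\section{Summary}\label{sec:sum}

With ideal junctions, the maximum number of operating points of a circuit with $p\ge2$ transistors and $q$ diodes is within a factor of $16$ of the number $4^p2^q$ of junction states. Prescribed Ebers--Moll devices reach the same order, both for all operating points and for the stable ones. Rescaled devices exceed it, with a factor of five per transistor. We leave open the exact value of $\Nid(p,q)$, and whether identical exponential transistors can exceed the rate $4^p$. We also leave open whether $N(p,0)\le C^p$ for some constant $C$. By Theorem~\ref{thm:few}, an answer to this last question would also decide it for general fewnomial systems.

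\end{document}
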